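\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\vp}{\mathrm{val}_p}
\newcommand{\ve}{\mathrm{val}_{\mathbf{E}}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\chicyc}{\chi_{\mathrm{cyc}}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\bt}{\widetilde{\mathbf{B}}}
\newcommand{\atplus}{\widetilde{\mathbf{A}}^+}
\newcommand{\etplus}{\widetilde{\mathbf{E}}^+}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\btrigplus}{\widetilde{\mathbf{B}}^+_{\mathrm{rig}}}
\newcommand{\btrig}{\widetilde{\mathbf{B}}^{\dagger}_{\mathrm{rig}}}
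\newcommand{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\mfont}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\title[Bases of multivariable $(\varphi,\Gamma)$-modules]
{Explicit bases for multivariable Lubin-Tate $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F; 11S; 14G}
\keywords{$(\phi,\Gamma)$-module; Lubin-Tate group; filtered $\phi$-module;
Robba ring; crystalline representation}

\begin{document}

\begin{abstract}
We give a short proof of Berger's three theorems on the multivariable
Lubin-Tate $(\varphi,\Gamma)$-modules attached to filtered $\phi$-modules: their
structure over the open polydisk, their comparison with crystalline
representations, and the classification of crystalline
$(\varphi,\Gamma)$-modules. Over the Robba ring, these modules are modifications
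along pairwise disjoint divisors, and one unipotent matrix provides a basis. In
particular, they are free.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Fix a prime $p$ and an integer $h \geq 1$. Put $q=p^h$, and let
$F=W(\mathbf{F}_q)[1/p]$, with Frobenius $\sigma$ and absolute Galois group
$G_F$. The polynomial $[p](T)=pT+T^q$ determines a Lubin-Tate formal
$\OO_F$-module $\LT$, and a character $\chi_{\LT}$ from $G_F$ onto
$\Gamma_F=\OO_F^\times$.

Building on \cite{Ber08}, Kisin and Ren \cite{KR09} turned filtered
$\phi_q$-modules into $(\phi_q,\Gamma_F)$-modules in one variable. This accounts
for the Hodge filtration at only one embedding of $F$. In \cite{Ber13}, Berger
introduced a variable for each embedding, and proved three theorems about the
resulting modules. Our purpose is to give a simpler proof of all three.

Here are the statements. Let $\calR^+(Y)$ be the ring of holomorphic functions
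over $F$ on the open unit polydisk with coordinates $Y_0,\hdots,Y_{h-1}$, and let
$\calR(Y)$ be the Robba ring recalled in \S\ref{secdiv}. Both carry $F$-linear
operators $\phi_q : Y_j \mapsto [p](Y_j)$ and
$a : Y_j \mapsto [\sigma^j(a)](Y_j)$ for $a \in \Gamma_F$. Put
\[ \lambda_j=\log_{\LT}(Y_j)/Y_j, \qquad \lambda=\lambda_0 \cdots \lambda_{h-1},
\qquad f_j=\lambda/\lambda_j. \]
The periods of $\LT$ give maps $\calR^+(Y) \to \btrigplus$ and
$\calR(Y) \to \btrig$. Following the first one by $\phi^{-n}$, we get
$\sigma^{-n}$-semilinear maps $\iota_n : \calR^+(Y)[1/\lambda] \to \bdr$.

A \emph{$\phi_q$-module with $h$ filtrations} is an $F$-vector space $D$ of
finite dimension $d$, with a linear automorphism $\phi_q$ and decreasing,
exhaustive and separated filtrations $\Fil_0^\bullet,\hdots,\Fil_{h-1}^\bullet$.
We extend the lower index to $\ZZ$ by the rule
\begin{equation}\label{rule}
\Fil_{j-h}^\bullet D=\phi_q(\Fil_j^\bullet D)
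\end{equation}
(see remark \ref{convention}). Except in theorem C, we allow $D$ to carry a
continuous linear action of $\Gamma_F$ that respects these structures. An
$F$-linear crystalline representation $V$ of $G_F$ gives an example: $D$ is the
summand of $\dcris(V)$ on which the two actions of $F$ agree, and
$\Fil_j^i D=\phi^{-j}(\Fil^i \dcris(V) \cap \phi^j(D))$ for all $j \in \ZZ$.
Writing $\iota_n$ for $\iota_n \otimes \mathrm{Id}_D$, set
\begin{align*}
W_n(D) & = \Fil^0_{-n}(\bdr \otimes_F^{\sigma^{-n}} D), \\
\mfont^+(D) & = \{ y \in \calR^+(Y)[1/\lambda] \otimes_F D \ : \
\iota_n(y) \in W_n(D) \text{ for every } n \geq h \},
\end{align*}
and $\mfont(D)=\calR(Y) \otimes_{\calR^+(Y)} \mfont^+(D)$.

\begin{theoA}
The $\calR^+(Y)$-module $\mfont^+(D)$ is coadmissible and reflexive. Each
$\mfont^+(D)[1/f_j]$ is free of rank $d$ over $\calR^+(Y)[1/f_j]$, and the
intersection of these $h$ modules is $\mfont^+(D)$.
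\end{theoA}

\begin{theoB}
The module $\mfont(D)$ is a $(\phi_q,\Gamma_F)$-module over $\calR(Y)$. When $D$
is attached to a crystalline representation $V$, the crystalline comparison map
induces an isomorphism
$\btrig \otimes_{\calR(Y)} \mfont(D) \to \btrig \otimes_F V$.
\end{theoB}

For a $(\phi_q,\Gamma_F)$-module $\mfont$ over $\calR(Y)$, put
$\dcris(\mfont)=\mfont[1/t]^{\Gamma_F}$. Berger's notion of a crystalline module
is recalled in definition \ref{defcris}.

\begin{theoC}
The functor $D \mapsto \mfont(D)$ is an equivalence from $\phi_q$-modules with
$h$ filtrations to crystalline $(\phi_q,\Gamma_F)$-modules over $\calR(Y)$, with
quasi-inverse $\dcris$.
\end{theoC}

Our proof rests on two observations. The first is that the components of the
divisor of $\lambda$, which cross in the polydisk, are pairwise disjoint in the
domain of the Robba ring. All the modules that we meet over $\calR(Y)$ are
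therefore projective, and one criterion (corollary \ref{lattice}) serves to
compare them. The second is that a modification along disjoint divisors can be
written down: a single unipotent matrix interpolates all the filtrations, and its
columns, scaled by powers of the $\lambda_j$, form a basis. This exhibits
$\mfont^+(D)$ as an intersection of $h$ free modules. It also shows that
$\mfont(D)$ is always free, although $\mfont^+(D)$ need not be (remark
\ref{notfree}).

The only earlier proof that we know of is that of \cite{Ber13}. It goes through
the one-variable theory of \cite{Ber08,KR09}, a gluing argument based on
Weierstrass division, a bound for the cokernel of $\phi_q$, Kedlaya's theorem
that the extended Robba rings are B\'ezout, and descriptions of the Galois-stable
principal ideals of those rings and of $\calR(Y)$. None of these steps is needed
here. We use only basic rigid geometry, standard facts about period rings, and
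Tate's computation of $H^0(G_F,\Cp(w))$.

We keep two ideas of \cite{Ber13}, and prove them in the form that we need: the
density of $\Gamma_F$-orbits (proposition 2.4 and theorem 3.6 there), and the
passage from Galois-stable lattices to filtrations (lemma 7.6 there). The
comaximality of the $f_j$ also appears in that article, but in the extended Robba
ring and as a consequence of the B\'ezout property. The use of simultaneous LU
decompositions to construct a basis with prescribed localizations is due, for
finitely many points in one variable, to Caruso \cite{Car15}. It was applied to
Breuil-Kisin modules by Caruso and Lubicz \cite{CL13}.

The article is organized as follows. After reminders on periods in
\S\ref{secper}, we study the divisor of $\lambda$ in \S\ref{secdiv} and establish
the comparison criterion in \S\ref{seclat}. Theorems A, B and C are proved in
\S\ref{secbas}, \S\ref{secmd} and \S\ref{seccris} respectively.

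\section{Rings of $p$-adic periods}\label{secper}

For $k \geq 1$, the polynomial $Q_k(T)=[p^k](T)/[p^{k-1}](T) \in \Zp[T]$ is
irreducible over $F$. Its roots are the points of $\LT$ of exact order $p^k$, and
have valuation $1/(q^{k-1}(q-1))$. We have
$\log_{\LT}(T)=T \prod_{k \geq 1} Q_k(T)/p$. Let $\pi_0=0$, and choose roots
$\pi_k$ of $Q_k$ with $[p](\pi_k)=\pi_{k-1}$.

Let $\atplus=W(\etplus)$, $\theta$, $\bdr^+$ and $t$ be as in \cite{Fon94}, and
put $\phi_q=\phi^h$. By \S 9.2 of \cite{Col02}, there is an element
$u \in \atplus$, whose reduction $\ubar \in \etplus$ has valuation $q/(q-1)$,
such that
\[ \phi_q(u)=[p](u), \qquad g(u)=[\chi_{\LT}(g)](u), \qquad
\theta(\phi_q^{-k}(u))=\pi_k \]
for $g \in G_F$ and $k \geq 0$. The element $\omega=Q_1(\phi_q^{-1}(u))$ is
killed by $\theta$ and its reduction has valuation $1$. It therefore generates
$\ker(\theta)$ in $\atplus$, and is a uniformizer of $\bdr^+$.

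We take the following facts from \S 2 of \cite{Ber02} and chapter 1 of
\cite{FF18}. For $s>0$, the formula
\[ V\Big(\sum_k p^k [x_k],s\Big)
=\inf_k \Big(k+\frac{q-1}{qs} \cdot \ve(x_k)\Big) \]
defines a multiplicative valuation on $B=\atplus[1/p,1/[\ubar]]$, normalized so
that $V([\ubar],s)=1/s$. Let $s_n=p^{n-h}(q-1)$. For integers
$h \leq N \leq N'$, the completion $\bt_{N,N'}$ of $B$ for
$\inf_{s_N \leq s \leq s_{N'}} V(\cdot,s)$ is a domain. The ring
$\bt_N=\varprojlim_{N'} \bt_{N,N'}$ is the usual $\bt^{\dagger,r}_{\mathrm{rig}}$
with $r=p^{N-1}(p-1)$. It contains the Fr\'echet completion $\btrigplus$ of
$\atplus[1/p]$, and $\btrig=\cup_N \bt_N$. For $N \leq n \leq N'$, the map
$\phi^{-n}$ extends to a $G_F$-equivariant homomorphism
$\iota_n : \bt_{N,N'} \to \bdr^+$. We have $\iota_{n+1} \circ \phi=\iota_n$ and
$\vp(\theta \iota_n(x)) \geq V(x,s_n)$.

The next lemma is standard as well.

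\begin{lemm}\label{kertheta}
The kernel of $\theta \iota_n$ on $\bt_{N,N'}$ is generated by $\phi^n(\omega)$.
\end{lemm}

\begin{proof}
This holds on $B$. Write an element $x$ of the kernel as a limit of
$x_m \in B$, so that $\theta \iota_n(x_m) \to 0$. Since $\theta \iota_n$ maps
$\atplus$ onto $\OO_{\Cp}$, we can subtract from $(x_m)$ a sequence tending to
$0$ and assume that $x_m=\phi^n(\omega) y_m$ with $y_m \in B$. The valuations are
multiplicative, so $(y_m)$ is Cauchy and $x=\phi^n(\omega) \lim y_m$.
\end{proof}

\section{Torsion divisors and orbits}\label{secdiv}

Let $X^+$ be the open unit polydisk, and let $T_s \subset X^+$ be the torus on
which $\vp(Y_j)=p^j/s$ for all $j$. For $N \geq h$, let
$X_N=\cup_{s \geq s_N} T_s$. In the coordinates $Y_0$ and $Y_j/Y_0^{p^j}$
($j \geq 1$), this is the product of a half-open annulus and $h-1$ unit circles.
It is exhausted by the affinoids $X_{N,N'}=\cup_{s_N \leq s \leq s_{N'}} T_s$.
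Its ring of functions $\calR_N$ consists of the Laurent series over $F$ that
converge on it, and is written $\calR^{[s_N;+\infty[}(Y)$ in \cite{Ber13}. By
definition, $\calR(Y)=\cup_N \calR_N$. The group $\Gamma_F$ acts on $X_N$, and
$\phi_q$ maps $\calR_N$ to $\calR_{N+h}$. We abbreviate $\calR^+(Y)$ to
$\calR^+$.

In this section, $(X,A)$ is either $(X^+,\calR^+)$ or $(X_N,\calR_N)$. The space
$X$ is quasi-Stein, so the following holds (\cite{Kie67} and \S 3 of
\cite{ST03}). Taking global sections is an exact equivalence from coherent
sheaves on $X$ to \emph{coadmissible} $A$-modules. Its inverse is given by the
base changes to the affinoids that exhaust $X$, and these are flat. Finitely
presented modules are coadmissible, and so are finite intersections of
coadmissible submodules of a coadmissible module. Together with the
Nullstellensatz, this shows that finitely many elements of $A$ with no common
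zero generate the unit ideal.

For $n=hk+j$ with $k \geq 1$ and $0 \leq j \leq h-1$, let $P_n=Q_k(Y_j)$ and let
$Z_n \subset X$ be its zero locus. Congruences between indices are always modulo
$h$. We have $\lambda_j=\prod_{n \equiv j} P_n/p$, and this function of $Y_j$ has
simple zeros. The divisor of $\lambda$ is therefore the reduced normal crossings
divisor $\cup_n Z_n$, and the $Z_n$ with $n \equiv j$ are pairwise disjoint. On
$X_N$, more is true.

\begin{lemm}\label{disjoint}
In $X_N$, all the $Z_n$ are pairwise disjoint, and $Z_n$ is empty for $n<N$. If
$M$ is an $\calR_N$-module such that every $M[1/f_j]$ is free of rank $d$ over
$\calR_N[1/f_j]$, then $M$ is finite projective of rank $d$, and
$M=\cap_j M[1/f_j]$.
\end{lemm}

\begin{proof}
The roots of $Q_k$ have valuation $p^j/s_{hk+j}$, so $Z_n$ meets $T_s$ only if
$s=s_n$. This proves the first assertion. At most one $\lambda_j$ then vanishes
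at any point of $X_N$, so the $f_j$ have no common zero and generate the unit
ideal. The second assertion follows by Zariski gluing.
\end{proof}

\begin{lemm}\label{orbit}
Let $y \in X(\Cp)$ have nonzero coordinates, and let $f \in A$ vanish on the
orbit $\Gamma_F \cdot y$. If $y$ lies on no $Z_n$, then $f=0$. If $y$ lies on
exactly one $Z_n$, then $f$ vanishes on that $Z_n$.
\end{lemm}

\begin{proof}
Let $\oplus$ be the group law of $\LT$. Near $0 \in \Cp^h$, the function
\[ G(x_0,\hdots,x_{h-1})
=f\big( (y_j \oplus \exp_{\LT}(x_j \log_{\LT}(y_j)))_j \big) \]
is a convergent power series. For small $a \in \OO_F$, we have
$G(a,\sigma(a),\hdots,\sigma^{h-1}(a))=f((1+a) \cdot y)=0$. If $(\alpha_i)$ is a
$\Zp$-basis of $\OO_F$, the matrix $(\sigma^j(\alpha_i))$ is invertible. After a
linear change of variables, $G$ thus vanishes on $(p^m \Zp)^h$ for some $m$, and
so $G=0$.

Now substitute $y_j$ for $Y_j$ in $f$ whenever $y_j$ is a torsion point. For the
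other indices, $\log_{\LT}(y_j) \neq 0$. Since $G=0$, the resulting Laurent
series vanishes on a product of infinite subsets of the circles $|Y_j|=|y_j|$. A
nonzero Laurent series that converges on a circle has finitely many zeros there,
so our series is zero, by induction on the number of variables. If no $y_j$ is
torsion, this says that $f=0$. If $y$ lies only on $Z_{hk+j}$, it says that $f$
vanishes where $Y_j=y_j$. Then $f$ vanishes on $Z_{hk+j}$, because $G_F$ permutes
the roots of $Q_k$ transitively.
\end{proof}

\section{Lattices over $\bdr^+$}\label{seclat}

Take $0 \leq j \leq h-1$ and $s_N \leq s \leq s_{N'}$, so that $s \geq q-1$. The
element $v=\phi^{j-h}(u)$ is congruent modulo $p$ to $[\ubar]^{p^{j-h}}$, whose
valuation is $p^{j-h}/s \leq 1/(p(q-1))$. Hence $v$ is a unit of $\bt_{N,N'}$
with that valuation, and $\phi^j(u)=v^q(1+pv^{1-q})$ is a unit with
$V(\phi^j(u),s)=p^j/s$. The substitution $Y_j \mapsto \phi^j(u)$ therefore
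defines continuous maps $\OO(X_{N,N'}) \to \bt_{N,N'}$ and $\calR_N \to \bt_N$,
compatible with $\phi_q$ and $G_F$. It sends $\calR^+$ into $\btrigplus$, and
$P_n$ to $\phi^n(\omega)$. For $n \geq N$, we also write $\iota_n$ for the
composite $\calR_N \to \bdr^+$.

If $\tau \in G_{\Qp}$ lifts $\sigma^n$, then $\tau \theta \iota_n$ is a continuous
$F$-algebra map $\OO(X_{n,n}) \to \Cp$, that is, evaluation at a point
$z_n \in T_{s_n}$. Since $\iota_n(P_n)=\omega$, the point $z_n$ lies on $Z_n$.
Since it belongs to $T_{s_n}$, it lies on no other $Z_m$. Consequently,
\begin{equation}\label{unif}
\text{$\iota_n(\lambda_j)$ is a uniformizer of $\bdr^+$ if $n \equiv j$, and a
unit otherwise.}
\end{equation}
The image in $\btrigplus$ of
$Y_0 \cdots Y_{h-1} \lambda=\prod_j \log_{\LT}(Y_j)$ is then nonzero. It is
killed by $\theta$ and by $\phi-p$, so it lies in $\Qp^\times \cdot t$ (\S 5.3 of
\cite{Fon94}). We can thus view $t$ as an element of $\calR^+$, which differs
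from $\lambda$ by a unit of $\calR_N$.

In the rest of this section, $A$ is one of the rings $\calR^+$, $\calR_N$ and
$\bt_N$. Whenever $A=\calR^+$, we put $N=h$.

\begin{prop}\label{divide}
If $x \in A$ and $\theta \iota_n(x)=0$ for all $n \geq N$, then
$x \in \lambda A$. Moreover, each $\iota_n$ with $n \geq N$ is injective on
$\calR_N$.
\end{prop}

\begin{proof}
Suppose first that $A$ is $\calR^+$ or $\calR_N$. The kernel of $\theta \iota_n$
is stable under $\Gamma_F$, so its elements vanish on $\Gamma_F \cdot z_n$, and
hence on $Z_n$ by lemma \ref{orbit}. Thus $x$ vanishes on the reduced divisor of
$\lambda$, and $x \in \lambda A$. In the same way, if $\iota_n(f)=0$, then
$f=P_n f'$ with $\iota_n(f')=0$. Repeating this, we see that $f$ vanishes to
infinite order along $Z_n$, so $f=0$.

Suppose now that $A=\bt_N$. In $\OO(X_{N,N'})$, and so in $\bt_{N,N'}$, the
element $\lambda$ is a unit times $P_N \cdots P_{N'}$. Since
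$\theta \iota_n(P_m) \neq 0$ for $m \neq n$, lemma \ref{kertheta} lets us divide
$x$ by these factors one after the other. The quotients
$x/\lambda \in \bt_{N,N'}$ are unique, and hence compatible as $N'$ grows.
\end{proof}

For a finite projective $A$-module $M$ and $n \geq N$, let
$W_n(M)=\bdr^+ \otimes_A^{\iota_n} M$. By \eqref{unif}, we have a map
$\iota_n : M[1/\lambda] \to W_n(M)[1/t]$.

\begin{coro}\label{lattice}
If $M$ is a finite projective $A$-module, then
\[ M=\{ y \in M[1/\lambda] \ : \ \iota_n(y) \in W_n(M)
\text{ for every } n \geq N \}. \]
In particular, if $M'$ is another one, an isomorphism
$M[1/\lambda] \to M'[1/\lambda]$ that carries $W_n(M)$ onto $W_n(M')$ for every
$n \geq N$ carries $M$ onto $M'$.
\end{coro}

\begin{proof}
Since $M$ is a summand of a free module, it suffices to treat $M=A$. Write an
element of the right-hand side as $x/\lambda^c$, with $x \in A$ and $c \geq 0$
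minimal. If $c \geq 1$, then $\theta \iota_n(x)=0$ for all $n \geq N$, so
$\lambda$ divides $x$, a contradiction.
\end{proof}

\section{Construction of bases}\label{secbas}

Let $D$ be a $\phi_q$-module with $h$ filtrations. For $0 \leq j \leq h-1$, let
$w_{j,1} \geq \cdots \geq w_{j,d}$ be the jumps, with multiplicities, of the
filtrations $\Fil_{-n}^\bullet$ with $n \equiv j$. A basis $x_1,\hdots,x_d$ of
$D$ is \emph{adapted} to $\Fil^\bullet_{-n}$ if each $\Fil^w_{-n} D$ is spanned by
the $x_i$ with $w_{j,i} \geq w$. In this case, the $t^{-w_{j,i}} \otimes x_i$ form
a basis of $W_n(D)$. Put $E_n=\bdr^+ \otimes_F^{\sigma^{-n}} D$, and fix an
integer $b$ greater than all the $|w_{j,i}|$, so that
\begin{equation}\label{bounds}
t^{b-1} E_n \subset W_n(D) \subset t^{-b} E_n.
\end{equation}

\begin{prop}\label{basis}
Suppose either that $A=\calR^+$ and $J=\{j\}$, or that $A=\calR_N$ and
$J=\{0,\hdots,h-1\}$. There is a free $A$-module
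$L \subset A[1/\lambda] \otimes_F D$ of rank $d$, with
$L[1/\lambda]=A[1/\lambda] \otimes_F D$, such that for $n \geq N$ we have
$W_n(L)=W_n(D)$ if $(n \bmod h) \in J$, and $W_n(L)=E_n$ otherwise.
\end{prop}

\begin{proof}
Let $S$ be the set of $n \geq N$ with $(n \bmod h) \in J$. Identify $D$ with
$F^d$. For $n \in S$, choose $G_n \in \GL_d(F)$ whose columns are adapted to
$\Fil_{-n}^\bullet$. The product of the leading principal minors of $HG_n$ is a
nonzero polynomial in the entries of the matrix $H$. As $F$ is uncountable, there
is an $H$ at which none of these polynomials vanishes. After changing coordinates
by $H$, Gaussian elimination writes each $G_n$ as a lower unipotent matrix $U_n$
times an upper triangular one. For every $i$, the first $i$ columns of $U_n$ and
of $G_n$ have the same span, so the columns $x_{n,1},\hdots,x_{n,d}$ of $U_n$ are
still adapted.

In both cases, the divisors $Z_n$ with $n \in S$ are pairwise disjoint, and every
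affinoid meets only finitely many of them. By exactness of global sections, the
map $A \to \prod_{n \in S} A/P_n^{2b}$ is surjective. Applying this to each entry
below the diagonal, we find a lower unipotent matrix $U$ over $A$ such that
$U-U_n$ is divisible by $P_n^{2b}$ for all $n \in S$. Its columns
$e_1,\hdots,e_d$ are a basis of $A \otimes_F D$. Let
\[ L=\bigoplus_{i=1}^d A \cdot
\Big(\prod_{j \in J} \lambda_j^{-w_{j,i}}\Big) e_i. \]
By \eqref{unif}, we have $W_n(L)=E_n$ if $n \notin S$. If $n \in S$ and
$n \equiv j$, then $W_n(L)$ is spanned by the $t^{-w_{j,i}} \iota_n(e_i)$. These
differ from the basis vectors $t^{-w_{j,i}} \otimes x_{n,i}$ of $W_n(D)$ by
elements of $t^b E_n \subset t W_n(D)$, so $W_n(L)=W_n(D)$ by Nakayama's lemma.
\end{proof}

Let $L_j$ be the module given by the proposition for $A=\calR^+$ and $J=\{j\}$.

\begin{proof}[Proof of theorem A]
By \eqref{unif} and \eqref{bounds}, we have
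$W_n(f_j^b L_j) \subset W_n(D) \subset W_n(f_j^{-b} L_j)$ for all $n \geq h$, with
equalities when $n \equiv j$. Corollary \ref{lattice} now gives
\[ \mfont^+(D)=\bigcap_{j=0}^{h-1} f_j^{-b} L_j
\qquad\text{and}\qquad f_j^b L_j \subset \mfont^+(D). \]
It follows that $\mfont^+(D)[1/f_j]=L_j[1/f_j]$ is free of rank $d$. An element
$y$ of $L_j[1/f_j]$ satisfies $\iota_n(y) \in W_n(D)$ for $n \equiv j$, so the
intersection of these $h$ modules is $\mfont^+(D)$.

The module $\mfont^+(D)$ is coadmissible, being a finite intersection of finite
free submodules of $\lambda^{-b} \calR^+ \otimes_F D$. Finally, over any domain
with fraction field $K$, a finite intersection $M$ of free modules
$L \subset K^d$ of rank $d$ is reflexive, because
$M \subset M^{**} \subset \cap L^{**}=\cap L=M$ inside $K^d$. This applies to
$\mfont^+(D)$ and, by flatness, to its restriction to each closed polydisk.
\end{proof}

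\begin{rema}\label{convention}
The rule \eqref{rule} is not spelled out in \cite{Ber13}. It amounts to letting
$\phi^{-n}$ act on $D$ as well as on the coefficients, as in \cite{Ber08}, and it
is needed for $\mfont(D)$ to be stable under $\phi_q$. The proof of theorem A only
uses that the jumps of $\Fil_{-n}^\bullet$ depend on $n$ modulo $h$, so it is also
valid if the lower index is simply read modulo $h$.
\end{rema}

\begin{rema}\label{notfree}
Whether $\mfont^+(D)$ is always free when $h \geq 3$ is left open in
\cite{Ber13}. The configuration of three lines in a plane, familiar from toric
vector bundles \cite{Kly90}, shows that it is not. Take $d=2$ and
$\phi_q=\mathrm{Id}$, and let $\ell_0,\ell_1,\ell_2$ be pairwise independent
linear forms with sum $0$. For $j \leq 2$, give $\Fil_{-j}^\bullet$ the jumps $0$
and $-1$, with $\Fil^0_{-j} D=\ker(\ell_j)$. Let all other jumps be $0$. By
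proposition \ref{divide}, $\mfont^+(D)$ consists of the
$y \in \calR^+ \otimes_F D$ such that $\lambda_j$ divides $\ell_j(y)$ for
$j \leq 2$. It is thus isomorphic to the module of relations between
$\lambda_0,\lambda_1,\lambda_2$. At a common zero, these form a regular sequence,
so the quotient by them has projective dimension $3$ and the module of relations
is not free.
\end{rema}

\section{The $(\phi_q,\Gamma_F)$-module $\mfont(D)$}\label{secmd}

If $\mfont_N$ is an $\calR_N$-module and $N' \geq N$, we write $\mfont_{N'}$ for
its base change to $\calR_{N'}$, and we put
$\phi_q^* \mfont_N=\calR_{N+h} \otimes^{\phi_q}_{\calR_N} \mfont_N$. The following
is definition 6.4 of \cite{Ber13}.

\begin{defi}
A $(\phi_q,\Gamma_F)$-module over $\calR(Y)$ is a module
$\mfont=\calR(Y) \otimes_{\calR_N} \mfont_N$, for some $N$ and some coadmissible
$\calR_N$-module $\mfont_N$ that carries a continuous semilinear action of
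$\Gamma_F$ and a $\Gamma_F$-equivariant isomorphism
$\phi_q^* \mfont_N \to \mfont_{N+h}$.
\end{defi}

Let $\mfont_N(D)=\calR_N \otimes_{\calR^+} \mfont^+(D)$. The next two statements
imply theorem B.

\begin{theo}\label{robba}
For $N \geq h$, the $\calR_N$-module $\mfont_N(D)$ is free of rank $d$. We have
$\mfont_N(D)[1/\lambda]=\calR_N[1/\lambda] \otimes_F D$ and
$W_n(\mfont_N(D))=W_n(D)$ for $n \geq N$, and $\mfont(D)$ is a
$(\phi_q,\Gamma_F)$-module.
\end{theo}

\begin{proof}
We have $\mfont_N(D)[1/f_j]=\calR_N[1/f_j] \otimes_{\calR^+} L_j$. This gives the
two equalities, since $\iota_n(f_j)$ is a unit for $n \equiv j$. It also shows
that $\mfont_N(D)$ is finite projective, by lemma \ref{disjoint}. Corollary
\ref{lattice} then identifies $\mfont_N(D)$ with the free module of proposition
\ref{basis} for $A=\calR_N$.

The lattices $W_n(D)$ are stable under $G_F$, so $\mfont_N(D)$ is stable under
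$\Gamma_F$. The action is continuous, because it is so on
$t^{-b} \calR_N \otimes_F D$, of which $\mfont_N(D)$ is a finitely generated and
hence closed submodule (\S 3 of \cite{ST03}). The linearization of
$\phi_q \otimes \phi_q$ is an isomorphism
$(\phi_q^* \mfont_N(D))[1/\lambda] \to \mfont_{N+h}(D)[1/\lambda]$. Since
$\iota_{n+h} \circ \phi_q=\iota_n$, we have
$W_{n+h}(\phi_q^* \mfont_N(D))=W_n(D)$. The induced map on this lattice is
$1 \otimes \phi_q$, whose image is $W_{n+h}(D)$ by \eqref{rule}. We conclude by
corollary \ref{lattice}.
\end{proof}

\begin{theo}\label{compare}
If $D$ is attached to a crystalline representation $V$ and $N \geq h$, then the
comparison map induces an isomorphism
$\bt_N \otimes_{\calR_N} \mfont_N(D) \to \bt_N \otimes_F V$.
\end{theo}

\begin{proof}
As $V$ is crystalline, the comparison map
$\btrigplus[1/t] \otimes_F D \to \btrigplus[1/t] \otimes_F V$ is an isomorphism
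(\S 1.2 of \cite{Ber02}). It identifies our two free $\bt_N$-modules after
inverting $\lambda$. Its base change along $\iota_n$ is the map
\[ \bdr \otimes_F^{\sigma^{-n}} D \to \bdr \otimes_F^{\sigma^{-n}} V,
\qquad c \otimes x \mapsto c \cdot \phi^{-n}(x). \]
By the definition of $\Fil_{-n}^\bullet$, this is one component of the filtered
isomorphism $\bdr \otimes_F \dcris(V) \to \bdr \otimes_{\Qp} V$. It therefore
carries $W_n(D)$ onto $\bdr^+ \otimes_F^{\sigma^{-n}} V=W_n(\bt_N \otimes_F V)$,
and corollary \ref{lattice} applies.
\end{proof}

\section{Classification of crystalline modules}\label{seccris}

We start from definition 7.3 of \cite{Ber13}.

\begin{defi}\label{defcris}
A $(\phi_q,\Gamma_F)$-module $\mfont$ is \emph{crystalline} if, for some $N$ and
$d$, every $\mfont_N[1/f_j]$ is free of rank $d$ over $\calR_N[1/f_j]$, we have
$\mfont_N=\cap_j \mfont_N[1/f_j]$, and $\dim_F \dcris(\mfont)=d$.
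\end{defi}

By lemma \ref{disjoint}, the first condition implies the second, and makes
$\mfont_N$ finite projective of rank $d$. The filtrations on $\dcris(\mfont)$
come from the next lemma, whose proof is the classical argument of Serre and
Tate.

\begin{lemm}\label{tate}
Let $W$ be a free $\bdr^+$-module of rank $d$ with a semilinear action of $G_F$.
Let $D'$ be a $d$-dimensional $F$-subspace of $W[1/t]^{G_F}$, filtered by the
$D' \cap t^i W$. Then the natural map $\Fil^0(\bdr \otimes_F D') \to W$ is an
isomorphism.
\end{lemm}

\begin{proof}
Let $x_1,\hdots,x_d$ be an adapted basis of $D'$, with jumps $w_i$, and let $v_i$
be the image of $t^{-w_i} x_i$ in $W/tW$. By Nakayama's lemma, it suffices to show
that the $v_i$ are independent over $\Cp$. We have
$g(v_i)=\chicyc(g)^{-w_i} v_i$, and the $v_i$ with a given jump are independent
over $F$. Suppose that $\sum c_i v_i=0$ is a shortest nontrivial relation, with
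$c_k=1$. Comparing it with its image under $g \in G_F$ gives
$g(c_i)=\chicyc(g)^{w_i-w_k} c_i$. Now $H^0(G_F,\Cp(w))$ is $F$ for $w=0$ and is
zero otherwise (\S 3.3 of \cite{Tat67}). The relation thus has coefficients in
$F$ and involves a single jump, which is impossible.
\end{proof}

\begin{proof}[Proof of theorem C]
Let $\mfont$ be crystalline and let $D=\dcris(\mfont)$. Increase $N$ so that
$D \subset \mfont_N[1/\lambda]$. For $n \geq N$, the map
$\iota_n : D \to W_n(\mfont_N)[1/t]^{G_F}$ is $\sigma^{-n}$-semilinear. It is
injective by proposition \ref{divide}, since $\mfont_N$ is projective. Put
\[ \Fil^i_{-n} D=\{ x \in D \ : \ \iota_n(x) \in t^i W_n(\mfont_N) \}. \]
The Frobenius of $\mfont$ gives an isomorphism
$W_n(\mfont_N)=W_{n+h}(\phi_q^* \mfont_N) \to W_{n+h}(\mfont_N)$, under which
$\iota_n(x)$ corresponds to $\iota_{n+h}(\phi_q(x))$. Hence $\phi_q$ is injective
on $D$, so bijective, and our filtrations satisfy \eqref{rule}. They extend
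uniquely to all indices, and make $D$ a $\phi_q$-module with $h$ filtrations. This
structure is unchanged when $N$ increases. It is functorial, because a morphism
of finite projective $\calR(Y)$-modules is defined over some $\calR_N$.

Consider the natural map
$\alpha : \calR_N[1/\lambda] \otimes_F D \to \mfont_N[1/\lambda]$, which commutes
with $\phi_q$ and $\Gamma_F$. By lemma \ref{tate}, it induces isomorphisms
$W_n(D) \to W_n(\mfont_N)$ for $n \geq N$. By theorem \ref{robba} and corollary
\ref{lattice}, it restricts to a map $\mfont_N(D) \to \mfont_N$. Reducing the
above isomorphisms modulo $t$, we see that this map is bijective on the fibres at
every $z_n$ with $n \geq N$.

Let $I \subset \calR_N$ be the zeroth Fitting ideal of its cokernel. This ideal is
finitely generated and stable under $\Gamma_F$, and no $z_n$ is a zero of it. If
$I$ had a zero $y \in X_N(\Cp)$, then it would vanish on $\Gamma_F \cdot y$. Since
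$y$ lies on at most one $Z_n$, lemma \ref{orbit} would force $I$ to vanish on all
of $X_N$ or on all of that $Z_n$, and in either case at some $z_n$. Therefore
$I=\calR_N$. The map $\mfont_N(D) \to \mfont_N$ is then a surjection between
projective modules of rank $d$, and we get a natural isomorphism
$\mfont(\dcris(\mfont)) \to \mfont$.

Conversely, let $D$ be a $\phi_q$-module with $h$ filtrations, on which
$\Gamma_F$ acts trivially. We have $\calR_N[1/\lambda]^{\Gamma_F}=F$, because
$\iota_N$ embeds this ring in $\bdr^{G_F}=F=\iota_N(F)$. Theorem \ref{robba} now
shows that $\dcris(\mfont(D))=D$ as $\phi_q$-modules, and that $\mfont(D)$ is
crystalline. The filtrations agree as well, since $W_n(\mfont_N(D))=W_n(D)$ and
$D \cap t^i W_n(D)=\Fil^i_{-n} D$.
\end{proof}

Combining theorem C with theorem \ref{robba}, we get the following.

\begin{coro}
Every crystalline $(\phi_q,\Gamma_F)$-module over $\calR(Y)$ is free.
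\end{coro}

\begin{rema}
The introduction of \cite{Ber13} states the conditions of definition
\ref{defcris} for $\mfont$ rather than for $\mfont_N$. Our proof covers that
version too. The module $\mfont$ is again finite projective, since the $f_j$
generate the unit ideal. Let $\Gamma'$ be a finitely generated dense subgroup of
$\Gamma_F$. For large $N$, the module $\mfont$, its Frobenius and the action of
$\Gamma'$ descend to a finite projective $\calR_N$-module, which we use in place
of $\mfont_N$. This suffices because, by continuity of the actions on $X_N(\Cp)$
and on $\Cp$, lemmas \ref{orbit} and \ref{tate} remain true for $\Gamma'$ and for
its inverse image in $G_F$.
\end{rema}

\begin{thebibliography}{Ber13}

\bibitem[Ber02]{Ber02}
{\scshape L.~Berger} -- ``Repr\'esentations $p$-adiques et \'equations
diff\'erentielles'', \emph{Invent. Math.} \textbf{148} (2002), no.~2,
p.~219--284.

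\bibitem[Ber08]{Ber08}
{\scshape L.~Berger} -- ``\'Equations diff\'erentielles $p$-adiques et
$(\varphi,N)$-modules filtr\'es'', \emph{Ast\'erisque} (2008), no.~319,
p.~13--38.

\bibitem[Ber13]{Ber13}
{\scshape L.~Berger} -- ``Multivariable Lubin-Tate $(\varphi,\Gamma)$-modules and
filtered $\varphi$-modules'', \emph{Math. Res. Lett.} \textbf{20} (2013), no.~3,
p.~409--428. We refer to the version arXiv:1211.4431.

\bibitem[Car15]{Car15}
{\scshape X.~Caruso} -- ``Random matrices over a DVR and LU factorization'',
\emph{J. Symbolic Comput.} \textbf{71} (2015), p.~98--123.

\bibitem[CL13]{CL13}
{\scshape X.~Caruso {\normalfont \&} D.~Lubicz} -- ``Semi-simplified modulo $p$ of
semi-stable representations: an algorithmic approach'', arXiv:1309.4194, 2013.

\bibitem[Col02]{Col02}
{\scshape P.~Colmez} -- ``Espaces de Banach de dimension finie'', \emph{J. Inst.
Math. Jussieu} \textbf{1} (2002), no.~3, p.~331--439.

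\bibitem[FF18]{FF18}
{\scshape L.~Fargues {\normalfont \&} J.-M.~Fontaine} -- ``Courbes et fibr\'es
vectoriels en th\'eorie de Hodge $p$-adique'', \emph{Ast\'erisque} (2018),
no.~406.

\bibitem[Fon94]{Fon94}
{\scshape J.-M.~Fontaine} -- ``Le corps des p\'eriodes $p$-adiques'',
\emph{Ast\'erisque} (1994), no.~223, p.~59--111.

\bibitem[Kie67]{Kie67}
{\scshape R.~Kiehl} -- ``Theorem A und Theorem B in der nichtarchimedischen
Funktionentheorie'', \emph{Invent. Math.} \textbf{2} (1967), p.~256--273.

\bibitem[Kly90]{Kly90}
{\scshape A.~A.~Klyachko} -- ``Equivariant bundles on toral varieties'',
\emph{Math. USSR-Izv.} \textbf{35} (1990), no.~2, p.~337--375.

\bibitem[KR09]{KR09}
{\scshape M.~Kisin {\normalfont \&} W.~Ren} -- ``Galois representations and
Lubin-Tate groups'', \emph{Doc. Math.} \textbf{14} (2009), p.~441--461.

\bibitem[ST03]{ST03}
{\scshape P.~Schneider {\normalfont \&} J.~Teitelbaum} -- ``Algebras of $p$-adic
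distributions and admissible representations'', \emph{Invent. Math.}
\textbf{153} (2003), no.~1, p.~145--196.

\bibitem[Tat67]{Tat67}
{\scshape J.~Tate} -- ``$p$-divisible groups'', in \emph{Proceedings of a
Conference on Local Fields (Driebergen, 1966)}, Springer, Berlin, 1967,
p.~158--183.

\end{thebibliography}

\end{document}
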